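# A classification of nonspreading wave packets in arbitrary dimension

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

The driven harmonic oscillator is known to carry nonspreading wave packets. We solve the converse problem in any dimension. If the density of a Schrödinger wave function moves rigidly, then, under a growth condition at infinity, the wave function is a displaced and boosted stationary state, and its evolution is generated by an operator linear in $x$ and $p$. No form is assumed for the phase. Nodes and vortices are allowed, and the potential may depend on time and have Coulomb singularities. For normalizable packets the growth condition holds whenever the Hamiltonian is bounded below by $-C(1+|x|^2)$, and the exponent 2 is sharp. We then determine all potentials $V_0(x)$ and forces $F(t)$ for which $V_0(x)-F(t)\cdot x$ supports such a packet. Only the harmonic oscillator supports a normalizable one for every force. The method also applies to uniformly rotating packets and to non-normalizable waves of Airy and Bessel type.

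## 1. Introduction

In units with $\hbar=m=1$, a system with $n$ degrees of freedom evolves according to

$$i\,\partial_t\Psi=H(t)\Psi,\qquad H(t)=\tfrac12p^2+V(x,t),\qquad x\in\mathbb R^n. \tag{1}$$

We call a nonzero solution a nonspreading wave packet (NSWP) if

$$|\Psi(x,t)|^2=\rho(x-d(t)) \tag{2}$$

for a fixed profile $\rho$ and a $C^2$ trajectory $d(t)$. This is a condition on the density alone.

Lin and Jiang [1] studied NSWPs by writing

$$H(t)=\tilde H(t)+H_c(t), \tag{3}$$

where $\Psi(t)$ is an eigenfunction of $\tilde H(t)$, an invariant in the sense of Lewis and Riesenfeld [2]. For the one-dimensional driven oscillator they found that the state-changing part $H_c$ is linear in $x$ and $p$. Each oscillator eigenstate is therefore transported without distortion, whatever the force. We ask whether every NSWP arises in this way, and which systems have one.

It is natural to follow the packet. We put $y=x-d(t)$ and

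$$\Psi(x,t)=\exp\Big[i\,\dot d\cdot y+\frac i2\int_0^t|\dot d|^2d\tau\Big]\,\phi(y,t). \tag{4}$$

Then (1) and (2) become

$$i\,\partial_t\phi=-\tfrac12\Delta\phi+W\phi,\qquad W(y,t)=V(y+d,t)+\ddot d\cdot y,\qquad |\phi(y,t)|^2=\rho(y). \tag{5}$$

The question is thus whether a state with a stationary density must be a stationary state. Its local energy $s=i\,\partial_t\phi/\phi$ is real, and formally

$$\nabla\cdot(\rho\nabla s)=0. \tag{6}$$

We need to show that $s$ is constant. There are two difficulties. Eq. (6) can have nonconstant solutions fed by a flux from infinity, and these do give counterexamples. Also, (6) degenerates at the nodes of $\rho$, so it does not connect different nodal domains.

NSWPs go back to Schrödinger's oscillator packet of 1926 [3]. Senitzky [4] treated the excited states in 1954, and the driven oscillator was solved by Husimi [5] in 1953 and Kerner [6] in 1958. Berry and Balazs [7] found the accelerating Airy packet in 1979, and Durnin [8] described nondiffracting beams in 1987. In 1994 Dobson's harmonic potential theorem [9] extended rigid transport to interacting particles in a harmonic trap.

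The earlier classifications that we know of are one-dimensional. Unnikrishnan and Rau [10] showed the uniqueness of the Airy packet. Lin, Huang and Hsiung [11] treated a general $V(x,t)$. They used the fact that a divergence-free current on a line is constant, and set this constant to zero. In three dimensions Lin [12] gave the construction but not its converse. The one-dimensional argument does not extend, because currents can circulate. Indeed, Pineau, Ramos and Taylor [13] recently proved that $|\Psi|$ determines $\Psi$ up to a constant phase for a large class of potentials on the line, and that this fails for every $n\ge2$.

An equation like (6) also underlies the Runge–Gross theorem [14]. The rigorous forms of that theorem assume smooth potentials analytic in time [15], or work on a torus with regular densities and potentials [16]. They compare two evolutions of the same initial state. Here the comparison potential would be $\Delta\phi(0)/2\phi(0)$, about which nothing is known in advance at the nodes or at infinity.

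We prove that in every dimension, and under sharp conditions at infinity, the mechanism of [1] is the only one. To our knowledge this is new. In Sec. 2 we prove that a stationary density forces a stationary state. In Sec. 3 we classify NSWPs and the driven systems that support them. In Sec. 4 exact solutions show that the growth conditions are sharp. Sec. 5 concludes.

## 2. States with a stationary density

### Assumptions

To include rotating packets later, we allow a smooth, real, time-independent vector potential $A(y)$. We consider

$$i\,\partial_t\phi=-\tfrac12D^2\phi+W(y,t)\phi,\qquad D=\nabla-iA,\qquad|\phi(y,t)|^2=\rho(y)\not\equiv0. \tag{7}$$

Time runs over an open interval $I$ containing $0$, which may be arbitrarily short. Throughout the paper, a *solution* belongs to

$$C(I;H^2_{\rm loc})\cap C^1(I;L^2_{\rm loc})$$

and satisfies its equation almost everywhere (a.e.) at each time. The transformation (4) preserves this class.

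Potentials are real. At each time they are assumed to be locally bounded on some connected open set of full measure. Many-body Coulomb potentials in three-dimensional space have this property.

Let $S_r=\{r\le|y|\le4r\}$, and let

$$M(r)=\int_{S_r}\rho .$$

Given a compact time interval $J\subset I$, let $q(r)$ be a real number such that

$$\tfrac12\int|\nabla\xi|^2+\int W(y,t)\,\xi^2\ \ge\ -q(r)\int\xi^2,\qquad t\in J, \tag{8}$$

for all real $\xi\in H^1$ that vanish outside $S_r$ and have $W\xi^2\in L^1$. For example, it is enough that $W\ge-q(r)$ on $S_r$.

We say that the *growth condition* holds if, for each $J$, one of the following is true as $r\to\infty$.

* **(a)** Eq. (8) holds with $q(r)\ge1$, and $q(r)M(r)=o(r^2)$.
* **(b)** Eq. (8) holds with constant $q$, and $M(r)=O(r^2)$.
* **(c)** Eq. (8) holds with $q(r)\to-\infty$, and $M(r)$ grows at most polynomially.

### The averaged local energy

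Put $R=\sqrt\rho$ and $P=\{R>0\}$. Since $\operatorname{Re}(\bar\phi\,\partial_t\phi)=0$, we have $i\,\partial_t\phi=s\phi$ with $s$ real. We set $s=0$ off $P$. Fix $t_0<t_1$, take $J=[t_0,t_1]$, and define

$$\sigma(y)=\frac1{t_1-t_0}\int_{t_0}^{t_1}s(y,t)\,dt .$$

Because $R|s|=|\partial_t\phi|$, we have $R\sigma\in L^2_{\rm loc}$. Integrating in time at a.e. $y$ gives

$$\phi(t_1)=e^{-i(t_1-t_0)\sigma}\phi(t_0). \tag{9}$$

The current $j=\operatorname{Im}(\bar\phi D\phi)$ obeys $|j|\le R|D\phi|$. For a smooth, compactly supported vector field $Y$, one integration by parts gives

$$\frac d{dt}\int j\cdot Y=\int\Big[2\operatorname{Im}(\partial_t\bar\phi\,\nabla\phi)\cdot Y-\operatorname{Im}(\bar\phi\,\partial_t\phi)\,\nabla\cdot Y\Big]=\int\big[s\nabla\rho\cdot Y+\rho s\,\nabla\cdot Y\big].$$

Hence, in the sense of distributions,

$$\nabla(\rho\sigma)=\sigma\nabla\rho+\frac{j(t_0)-j(t_1)}{t_1-t_0}. \tag{10}$$

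The right side is locally integrable, since $\sigma\nabla\rho=2R\sigma\nabla R$. Thus both $\rho$ and $\rho\sigma$ lie in $W^{1,1}_{\rm loc}$.

We represent Sobolev functions so that they are locally absolutely continuous on almost every line parallel to a coordinate axis. Below, "line" always means such a line. Call a real function $\eta$ on $P$ *admissible* if it is locally absolutely continuous on the open subset $\{R>0\}$ of almost every line, and if $R\eta$ and $R\nabla\eta$ lie in $L^2_{\rm loc}$. By (10) and the quotient rule, $\sigma$ is admissible and

$$\rho\nabla\sigma=\frac{j(t_0)-j(t_1)}{t_1-t_0}. \tag{11}$$

We will use the following elementary fact twice. Suppose that a continuous function on a line vanishes on a closed set, is locally absolutely continuous off that set, and has a derivative there that is integrable over bounded sets. Then it is locally absolutely continuous on the whole line. This follows by adding its increments over the complementary intervals.

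In particular, if $\eta$ is bounded and admissible, then $\eta\phi(t)$, extended by zero off $P$, lies in $H^1_{\rm loc}$ and obeys the product rule.

Let $\eta$ also have bounded support. We multiply $-\frac12D^2\phi+W\phi=s\phi$ by $\eta\bar\phi$, integrate, and take the imaginary part. This gives $\int j(t)\cdot\nabla\eta=0$. By (11),

$$\int\rho\,\nabla\sigma\cdot\nabla\eta=0. \tag{12}$$

By truncation, (12) holds for every admissible $\eta$ of bounded support. It is the precise form of (6).

Next we multiply by $\eta^2\bar\phi$, with $\eta$ bounded, admissible and supported in $S_r$. The real part is

$$\int\rho s\,\eta^2=\tfrac12\int|D(\eta\phi)|^2+\int W\rho\,\eta^2-\tfrac12\int\rho|\nabla\eta|^2 .$$

All terms are finite, since the equation gives $W\phi\in L^2_{\rm loc}$. We use $|D(\eta\phi)|\ge\big|\nabla|\eta\phi|\big|$, apply (8), and average over $t$. For any real $k$ we obtain

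$$\int\rho\,(k-\sigma)\,\eta^2\le(q+k)\int\rho\,\eta^2+\tfrac12\int\rho|\nabla\eta|^2. \tag{13}$$

### Excluding a flux from infinity

We have assumed no bound on $\sigma$ at infinity. The main point of the proof is that (12) and (13) together supply a one-sided bound, and that this is enough.

Let $w=(k-\sigma)_+$. For $\zeta\in C_c^\infty$, taking $\eta=\zeta^2w$ in (12) gives

$$\int\rho\,\zeta^2|\nabla w|^2=-2\int\rho\,\zeta w\,\nabla w\cdot\nabla\zeta. \tag{14}$$

It follows that

$$\int\rho|\nabla(\zeta w)|^2=\int\rho w^2|\nabla\zeta|^2,\qquad\int\rho\,\zeta^2|\nabla w|^2\le4\int\rho w^2|\nabla\zeta|^2. \tag{15}$$

Choose a smooth cutoff $0\le\chi\le1$ supported in $S_r$, equal to 1 on $S_r'=\{2r\le|y|\le3r\}$, with $|\nabla\chi|\le2/r$. The numbers

$$X_\ell=\int\rho w^2\chi^{2\ell}$$

are finite. We insert $\eta=\chi^\ell w$ in (13). This is justified by truncating $\eta$ and using monotone convergence on the left. With (15) we find

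$$\int\rho w^3\chi^{2\ell}\le(q+k)X_\ell+\frac{2\ell^2}{r^2}X_{\ell-1}. \tag{16}$$

The left side is cubic in $w$ and the right side is quadratic. We exploit this as in the local estimates for semilinear elliptic equations [17]. Take $\ell=3$ and put $Q=(q+k)_++18/r^2$. Hölder's inequality and $X_3\le X_2$ give

$$X_2^{3/2}\le M^{1/2}\int\rho w^3\chi^6\le M^{1/2}QX_2 .$$

Combining this with (15) for $\zeta=\chi^3$, we get

$$\int_{S_r'}\rho w^2\le X_2\le Q^2M,\qquad\int_{S_r'}\rho|\nabla w|^2\le\frac{144\,Q^2M}{r^2}. \tag{17}$$

Now let $0\le\zeta\le1$ be smooth, equal to 1 for $|y|\le2r$ and to 0 for $|y|\ge3r$, with $|\nabla\zeta|\le2/r$.

In case (a), we take $\eta=\zeta\min(w,1)$ in (12). By the Cauchy–Schwarz inequality and (17),

$$\int_{\{0<w<1\}}\rho\,\zeta|\nabla w|^2\le\frac2r\int_{S_r'}\rho|\nabla w|\le\frac{24\,QM}{r^2}\longrightarrow0. \tag{18}$$

In cases (b) and (c) we first note that

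$$\int_{S_r'}\rho w^2=O(r^2). \tag{19}$$

In case (b) this is contained in (17). In case (c) we have $q+k\le-1$ for large $r$, so (16) gives $X_\ell\le2\ell^2r^{-2}X_{\ell-1}$. By (17), $X_2$ grows at most polynomially, and finitely many iterations give (19).

From (19) we follow the Liouville argument of [18]. The second formula in (15) shows that $\int_{\mathbb R^n}\rho|\nabla w|^2$ is finite. Then (14) gives

$$\int_{|y|\le2r}\rho|\nabla w|^2\le\frac4r\Big(\int_{S_r'}\rho w^2\Big)^{1/2}\Big(\int_{S_r'}\rho|\nabla w|^2\Big)^{1/2}\longrightarrow0 .$$

In all three cases, $\nabla\sigma=0$ a.e. on $P\cap\{k-1<\sigma<k\}$. Letting $k$ run through the rationals, we conclude that

$$\nabla\sigma=0\quad\text{a.e. on }P,\qquad\text{for every }t_0<t_1. \tag{20}$$

### Crossing the nodes

Eq. (20) still allows different nodal domains to have different energies. To exclude this we use unique continuation in the following form [19].

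*Let $f\in H^2_{\rm loc}(\mathcal O)$, where $\mathcal O$ is open and connected. Suppose that $|\Delta f|\le C(|f|+|\nabla f|)$ on each compact subset, with $C$ depending on the subset. If $f$ vanishes on a set of positive measure, then $f=0$.*

(The cases $n=1,2$ follow from $n=3$ by adding dummy variables.)

Fix $t_0$ and write $s_0=s(\cdot,t_0)$. For times $t_\nu\downarrow t_0$, Eq. (9) gives $\phi(t_\nu)=u_\nu\phi(t_0)$ with $|u_\nu|=1$. The difference quotients of $\phi$ converge in $L^2_{\rm loc}$. After passing to a subsequence we therefore have

$$s_0=\lim_{\nu\to\infty}\frac{i\,(u_\nu-1)}{t_\nu-t_0}\quad\text{a.e. on }P. \tag{21}$$

Consider the vectors

$$Z_\nu=\big(\phi(t_\nu),\nabla\phi(t_\nu)\big),\qquad Z_0=\big(\phi(t_0),\nabla\phi(t_0)\big).$$

They lie in $H^1_{\rm loc}$. They vanish a.e. off $P$, because the gradient of a Sobolev function vanishes a.e. on its zero set. By (20) and the product rule, $Z_\nu=u_\nu Z_0$ a.e. on $P$.

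On almost every line we can now argue as follows. Let $G$ be a maximal interval on which $Z_0\ne0$. The function $Z_\nu\cdot\bar Z_0/|Z_0|^2$ is locally absolutely continuous on $G$. On the open subset $\{R>0\}$, which has full measure in $G$, it equals $u_\nu$ and has zero derivative. It is therefore constant on $G$. By (21), $s_0$ is a.e. constant on $G$.

Let $\Lambda\subset\mathbb R$ be a bounded interval. On almost every line, $\mathbf 1_{\{s_0\in\Lambda\}}Z_0$ agrees a.e. with the function that equals $Z_0$ on some of the intervals $G$ and is zero elsewhere. This function is continuous, since $Z_0$ vanishes at the finite endpoints of each $G$. By the elementary fact above it is locally absolutely continuous, with derivative $\mathbf 1_{\{s_0\in\Lambda\}}\partial Z_0$. Hence

$$f=\mathbf 1_{\{s_0\in\Lambda\}}\phi(t_0)\in H^2_{\rm loc},\qquad-\tfrac12D^2f+W(y,t_0)f=s_0f. \tag{22}$$

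The function $s_0$ is bounded where $f\neq0$. Unique continuation therefore applies on the connected set of full measure where $W(\cdot,t_0)$ is locally bounded. It shows that $P\cap\{s_0\in\Lambda\}$ is either a null set or a set of full measure.

The second alternative occurs for some $\Lambda$, since $\rho\not\equiv0$. So $P$ has full measure, and repeated bisection of $\Lambda$ shows that $s_0$ equals a constant $E(t_0)$ a.e.

The function $E(t)$ is continuous, because $E(t)\int_B\rho=i\int_B\bar\phi\,\partial_t\phi$ for any ball $B$. We integrate $i\,\partial_t\phi=E(t)\phi$, substitute in (7), and divide by $\phi$. We have proved the following.

**Theorem 1.** *Let $\phi$ solve (7), and let the growth condition hold. Then $\Phi=\phi(\cdot,0)$ is nonzero a.e., and there are a continuous real function $E(t)$ and a static potential $U$ such that*

$$\phi(y,t)=e^{-i\int_0^tE\,d\tau}\,\Phi(y),\qquad W(y,t)=U(y)+E(t),\qquad\big(-\tfrac12D^2+U\big)\Phi=0. \tag{23}$$

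That $W$ is static, up to the additive function $E(t)$, is part of the conclusion.

## 3. Nonspreading wave packets in driven systems

### General potentials

For an NSWP, the growth condition refers to the moving-frame equation (5). Suppose that, locally uniformly in time,

$$H(t)\ge-C(1+|x|^2), \tag{24}$$

in the sense of quadratic forms on compactly supported functions, as in (8). By Hardy's inequality, this holds if $V$ is a sum of Coulomb terms and a potential bounded below by $-C(1+|x|^2)$.

Under (24) we may take $q(r)=C'r^2$. For a normalizable packet $M(r)\to0$, so condition (a) holds automatically. No finiteness of the energy or of any moment is needed. Applying Theorem 1 with $A=0$ and undoing (4), we obtain our main result.

**Theorem 2.** *Let $\Psi$ be an NSWP that satisfies the growth condition. In particular, $\Psi$ may be any normalizable NSWP of a Hamiltonian obeying (24). Then*

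$$V(x,t)=U(x-d)-\ddot d\cdot(x-d)+E(t), \tag{25}$$

$$\Psi(x,t)=\exp\Big[i\,\dot d\cdot(x-d)+i\int_0^t\big(\tfrac12|\dot d|^2-E\big)d\tau\Big]\,\Phi(x-d), \tag{26}$$

*where $E$ is real and continuous, $\Phi\in H^2_{\rm loc}$ is nonzero, and $(-\frac12\Delta+U)\Phi=0$. Conversely, any such $U,\Phi,E$ and any $C^2$ trajectory give an NSWP.*

The converse is immediate from (4) and (5), and is the construction of [11, 12]. The profile $\Phi$ may be complex and carry circulating currents.

In the decomposition (3) we can now always take

$$\tilde H=\tfrac12(p-\dot d)^2+U(x-d),\qquad H_c=\dot d\cdot p-\ddot d\cdot(x-d)-\tfrac12|\dot d|^2+E, \tag{27}$$

with $\tilde H\Psi=0$. Thus the existence of a state-changing operator linear in $x$ and $p$, which was sufficient in [1], is also necessary.

### Rotating packets

Suppose that the density also rotates uniformly:

$$|\Psi(x,t)|^2=\rho\big(e^{-t\Omega}(x-d(t))\big),$$

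where $\Omega$ is a constant real antisymmetric matrix. With $\phi$ as in (4), the function $\phi(e^{t\Omega}y,t)$ solves (7) with $A=\Omega y$ and scalar potential $W(e^{t\Omega}y,t)-\frac12|\Omega y|^2$.

The centrifugal term is quadratic, so (24) and normalizability again imply (a). By Theorem 1, the packet is a stationary state in the moving, rotating frame. This is the form assumed in the construction of Trojan packets [20]. It is the only form that an exactly rigid, uniformly rotating packet can have.

### A static potential with a uniform force

We now take

$$V(x,t)=V_0(x)-F(t)\cdot x, \tag{28}$$

with $V_0\in L^1_{\rm loc}$ and $F$ continuous. Define the linear space of *harmonic directions*

$$L=\{a\in\mathbb R^n:\ a\cdot\nabla V_0\text{ is an affine function}\},$$

where derivatives are distributional. Define the linear map $K:L\to\mathbb R^n$ by $Ka=\nabla(a\cdot\nabla V_0)$. Integration along a segment shows that, for $a\in L$,

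$$V_0(y+a)=V_0(y)+Ka\cdot y+c(a), \tag{29}$$

where $c$ is a polynomial on $L$.

Consider an NSWP that satisfies the growth condition, and translate $\rho$ so that $d(0)=0$. By Theorem 1, the Hessian of $V_0(y+d(t))$ in $y$ does not depend on $t$. Differentiating in $t$ shows that $\dot d(t)\cdot\nabla V_0$ has zero Hessian. Hence $\dot d(t)\in L$, and so $d(t)\in L$.

For any trajectory in $L$, Eq. (29) gives

$$W(y,t)=V_0(y)+\big(\ddot d+Kd-F\big)\cdot y+c(d)-F\cdot d .$$

This has the form required by (23) exactly when the coefficient of $y$ is constant. The result is the following.

**Theorem 3.** *For the system (28), every NSWP with $d(0)=0$ that satisfies the growth condition obeys*

$$d(t)\in L,\qquad\ddot d+Kd=F(t)+g,\qquad\big(-\tfrac12\Delta+V_0+g\cdot y\big)\Phi=E_0\Phi, \tag{30}$$

*for some constants $g\in\mathbb R^n$ and $E_0\in\mathbb R$. It is given by (26) with $E=E_0+c(d)-F\cdot d$. Conversely, every solution of (30) with $0\ne\Phi\in H^2_{\rm loc}$ gives an NSWP.*

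We draw five consequences.

**The driven oscillator.** Let $V_0=\frac12x\cdot Kx$ with $K$ positive definite. Condition (c) holds as soon as $M(r)$ grows at most polynomially. We remove $g$ by replacing $d$ with $d-K^{-1}g$ and translating $\Phi$. Since $\Phi$ is a tempered distribution, its Hermite expansion shows that it lies in one eigenspace of the oscillator.

Thus the NSWPs of polynomial growth are exactly the oscillator eigenstates carried along the classical trajectories $\ddot d+Kd=F$. For $n=1$, the packets of [1, 5, 6], with arbitrary initial position and velocity, form the complete list.

**Only the oscillator works for every force.** Assume (24), and suppose that $L\ne\mathbb R^n$. Choose a unit vector $e\perp L$ and take $F(t)=f(t)e$, where $f$ is not analytic on $I$. Any nonzero pulse that vanishes on a subinterval will do.

If a normalizable NSWP existed, the projection of (30) on $L$ would be a linear equation for $d$ with constant coefficients and a constant right side. Then $d$ would be analytic. The component along $e$ would give $f=e\cdot(Kd-g)$, which would be analytic too. This is a contradiction.

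So if every force admits a normalizable NSWP, then $L=\mathbb R^n$ and $V_0$ is a polynomial of degree at most 2. Suppose $K$ had an eigenvalue $\le0$. The operator in (30), which is essentially self-adjoint, would then separate off a free particle, a linear potential or an inverted oscillator. Each of these has purely continuous spectrum, so there would be no normalizable $\Phi$.

Hence, *among potentials obeying (24), $V_0$ supports a normalizable NSWP for every continuous force if and only if it is a quadratic polynomial with positive definite Hessian.*

**Partly harmonic potentials.** Other potentials can work for special forces. For

$$V_0=\tfrac12x_1^2+\kappa x_1x_2+x_2^4,$$

the space $L$ is the $x_1$-axis. A normalizable NSWP with $d(0)=0$ exists exactly when $d_2=0$ and both $\ddot d_1+d_1-F_1$ and $\kappa d_1-F_2$ are constant.

**Atoms and interacting particles.** For electrons in the Coulomb field of fixed nuclei, $a\cdot\nabla V_0$ is unbounded near a nucleus for every $a\neq0$. Thus $L=\{0\}$, and no nonconstant uniform field admits a normalizable NSWP, even for a short time.

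For particles in a common trap $v$ with translation-invariant interactions, $(\delta,\dots,\delta)\in L$ exactly when $\delta\cdot\nabla v$ is affine. Under the growth condition, a single rigid motion of the many-body density with a common displacement therefore forces the trap to be quadratic along that motion. This is a converse of the harmonic potential theorem [9], at the level of the full many-body density.

**Airy and Bessel waves.** Let $V_0=0$. We may take $q(r)=Cr$, so (a) holds when $M(r)=o(r)$. Every such NSWP satisfies

$$\ddot d=F(t)+g,\qquad\big(-\tfrac12\Delta+g\cdot y\big)\Phi=E_0\Phi. \tag{31}$$

Moreover $g\ne0$. Otherwise $\Phi$ would vanish, by Rellich's lemma if $E_0>0$, and by Fourier transformation if $E_0\le0$. Constant nonzero self-acceleration is thus forced in every dimension. This extends the uniqueness result of [10].

The class is not empty. For $g=(\frac12,0,\dots,0)$ and $b\in C_c^\infty(\mathbb R^{n-1})$, it contains the accelerating beams (see [21])

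$$\Phi(y_1,y')=\int b(k)\,\mathrm{Ai}(y_1+|k|^2)\,e^{ik\cdot y'}dk .$$

Plancherel's theorem and the bound $\mathrm{Ai}(z)^2\le C(1+|z|)^{-1/2}$ give $M(r)=O(r^{1/2})$ for these beams.

Finally, if $V=0$ and $d=0$, condition (b) covers every bounded solution in the plane. So every bounded paraxial beam with propagation-invariant intensity is of the form $e^{-iE_0t}\Phi$ with $(\Delta+2E_0)\Phi=0$. The Helmholtz form used in [8] follows from the condition on the intensity alone.

## 4. Exact counterexamples

We now show that Theorems 1 and 2 fail without the growth condition. Let $n=1$ and $\langle x\rangle=(1+x^2)^{1/2}$. For a real parameter $\beta$, put

$$\rho=R^2=\langle x\rangle^{1-\beta},\qquad h(x)=\int_0^x\frac{dz}{\rho(z)},\qquad\Psi=R\,e^{-ith}. \tag{32}$$

Since $(\rho h')'=0$, direct substitution shows that $\Psi$ solves (1) with the smooth real potential

$$V(x,t)=h(x)-\frac{t^2}{2\rho^2}+\frac{R''}{2R}. \tag{33}$$

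The density is stationary. The local energy is $h(x)$, which is not constant, so $\Psi$ is not a stationary state. Here $R''/R$ is bounded and $M(r)$ is of order $r^{2-\beta}$. On bounded time intervals we have the following.

* For $0<\beta\le2$, we have $|V|\le C\langle x\rangle^\beta$, and so $q(r)M(r)=O(r^2)$. Hence $o(r^2)$ in (a) cannot be replaced by $O(r^2)$. The case $\beta=1$ is a plane wave in a uniform field.
* For $\beta=2+\varepsilon$ with $\varepsilon>0$, the packet is normalizable and $V\ge-C\langle x\rangle^{2+2\varepsilon}$. Hence the exponent 2 in (24) cannot be increased. In particular, decay of the profile alone is not sufficient, even in one dimension.
* For $\beta=-\varepsilon$, the potential is bounded and $M(r)=O(r^{2+\varepsilon})$. Hence the exponent 2 in (b) cannot be increased.

Multiplying $\Psi$ by an oscillator ground state in the remaining variables, and adding the oscillator potential to $V$, gives the same conclusions in every dimension. We make no claim that (c) is optimal.

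## 5. Conclusions

Under the growth condition, a density can move rigidly only if the wave function is a stationary state in the frame that follows it. The state-changing operator can then be taken linear in $x$ and $p$. The proof rests on two facts. The local energy obeys a one-sided bound that excludes a flux from infinity, and its level sets split the wave function into pieces to which unique continuation applies.

For a static potential with a uniform force, Eq. (30) gives all the packets, trajectories and forces. The driven oscillator is the only such system obeying (24) that has a normalizable NSWP for every force.

Two borderline situations are not covered. One is solutions that are not locally $H^2$. The other is accelerating waves with $M(r)$ of order $r$ or larger, such as a product of two Airy functions. Sec. 4 shows that an extension to the latter must use more than the size of the potential and of the density.
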